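\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\title{An Exact Duality in Deformed Superloop Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We will construct an exact electric-magnetic duality for classical $U(N)$ Yang-Mills theory in $\mathcal{N}=1/2$ superspace, for any $N$ and any value of the non-anticommutativity. The duality applies the Hodge star to the superloop variables on the null rays through the base point of the loops, and it interchanges the source current with the monopole current. We will prove that these conditions fix a unique dual for every field that is analytic near the base point, and that the series for this dual converges. The transformation is its own inverse, commutes with the unbroken supersymmetry, and belongs to a continuous group. We will then prove that the dual of a vector superfield is again a vector superfield if and only if there is no source. Examples will show that the dependence on the base point and the restriction to its neighbourhood cannot be removed.
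\end{abstract}

\section{Introduction}

A self-dual graviphoton background turns the chiral Grassmann coordinates of superspace into generators of a Clifford algebra \cite{ov,sei}. Gauge theories on this deformed superspace keep two of their four supercharges, and are said to have $\mathcal{N}=1/2$ supersymmetry. Their instanton equations are modified by a term bilinear in the gaugino \cite{ima,bri}. For the gauge group $U(1)$, the deformed theory has an electric-magnetic duality, which was derived from a parent action \cite{dayi}.

The abelian duality rests on the Poincar\'e lemma. In the absence of sources the Hodge dual of the field strength is closed, and so it has a potential. Gu and Yang found non-abelian solutions for which no such potential exists \cite{gy}. There are also obstructions to a local duality invariant formulation of Yang-Mills theory \cite{dt,bc}, and its tree amplitudes violate the selection rule that a duality symmetry would impose \cite{mon}. A recent construction obtains duality invariance by changing the theory to one with interacting one-forms and three-forms \cite{chs}.

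A different approach keeps the theory and changes the transformation. Chan, Faridani and Tsou proposed a dual transform \cite{cft} for the loop variables of Polyakov \cite{pol}. They asked that it reduce to the Hodge star for abelian fields, that it be invertible, and that it turn sources into monopoles. Faizal and Tsou extended this proposal to $\mathcal{N}=1$ superspace \cite{ft1}, and then to $\mathcal{N}=1/2$ superspace \cite{ft2}. These transforms are formal. They involve an integral over all loops, an infinite normalisation, and a prescribed order of singular limits. In \cite{ft2} it is argued that the dual curl vanishes when the original divergence does, but the dual vector superfield is introduced without being constructed.

Based loops single out a point, and with it a light cone. The values of a field on such a cone were used as free data by Penrose \cite{pen}, and the corresponding coordinates for Yang-Mills jets are described in \cite{tor}. The idea of rotating initial data and then solving the field equations is discussed in \cite{mon}, where it is stressed that this does not give a symmetry of the scattering. For source-free bosonic fields our transformation is of this kind. However, this idea says nothing about sources and monopoles. It also does not produce a dual superfield, because the superspace constraints are nonlinear conditions on the data.

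In this paper, we will replace the formal transform of \cite{ft2} by a convergent one which has all three required properties. It gives an equality between the source current of a field and the monopole current of its dual, and it extends to a continuous group mixing the two. We will construct the dual vector superfield, on the same deformed superspace, and show that it exists exactly when the source vanishes. The results are exact in the coupling and in the deformation. They concern classical fields which are analytic near the base point.

\section{Deformed Superloop Space}

In this section, we will define superloops for the deformed theory, and use them to describe its sources and monopoles. We use chiral coordinates $(y^{a\dot a},\theta^a,\bar\theta^{\dot a})$, abbreviate the pair $a\dot a$ by $\mu$, and take $\epsilon_{12}=\epsilon^{12}=1$. The deformation $\{\theta^a,\theta^b\}_\star=C^{ab}$ is implemented by the star product of \cite{sei}. All products below are star products, so we omit the symbol.

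Let $R$ be the algebra of $N\times N$ matrix valued functions of $\theta$, with coefficients in a finite Grassmann algebra which supplies the odd constants. This is a finite dimensional associative superalgebra, and the supercharges $Q_a=\partial_a=\partial/\partial\theta^a$ act on it as anticommuting derivations. As usual for this deformation, the fields are complex. They will be power series in $y$, convergent near $y=0$. The operator $\mathcal{E}=y^\mu\partial_\mu$ measures the degree in $y$.

After absorbing constant factors, we have $D_a=\partial_a+\bar\theta^{\dot a}\partial_{a\dot a}$ and $\bar D_{\dot a}=\partial/\partial\bar\theta^{\dot a}$. A vector superfield $V$ defines
\begin{equation}
\nabla_a=e^{-V}D_ae^{V},\qquad \bar\nabla_{\dot a}=\bar D_{\dot a},\qquad \nabla_{a\dot a}=\{\nabla_a,\bar\nabla_{\dot a}\}.
\end{equation}
As $\{\nabla_a,\nabla_b\}=\{\bar\nabla_{\dot a},\bar\nabla_{\dot b}\}=0$, the Jacobi identities take their usual form \cite{ggrs},
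\begin{align}
&[\bar\nabla_{\dot a},\nabla_{b\dot b}]=\epsilon_{\dot a\dot b}W_b,\qquad [\nabla_a,\nabla_{b\dot b}]=\epsilon_{ab}\bar W_{\dot b},\qquad \bar\nabla_{\dot a}W_b=\nabla_a\bar W_{\dot b}=0,\nonumber\\
&[\nabla_{a\dot a},\nabla_{b\dot b}]=B_{a\dot a,b\dot b}=\epsilon_{\dot a\dot b}f_{ab}+\epsilon_{ab}\bar f_{\dot a\dot b},\nonumber\\
&\nabla_aW_b=f_{ab}+\epsilon_{ab}\Sigma,\qquad \bar\nabla_{\dot a}\bar W_{\dot b}=\bar f_{\dot a\dot b}-\epsilon_{\dot a\dot b}\Sigma. \label{alg}
\end{align}
Here $f$ and $\bar f$ are symmetric, and derivatives act on field strengths by graded commutators. The field equation is $\Sigma=0$, so $\Sigma$ is the source superfield. We also define
\begin{align}
p_{c\dot c}&=\epsilon^{ab}\nabla_{a\dot c}f_{bc}-\{W_c,\bar W_{\dot c}\}, & \bar\chi_{\dot c}&=\epsilon^{ab}\nabla_{a\dot c}W_b,\nonumber\\
m_{c\dot c}&=\epsilon^{\dot a\dot b}\nabla_{c\dot a}\bar f_{\dot b\dot c}-\{W_c,\bar W_{\dot c}\}, & \chi_c&=\epsilon^{\dot a\dot b}\nabla_{c\dot a}\bar W_{\dot b}. \label{cur}
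\end{align}
We can apply $\bar\nabla_{\dot c}$ to $\epsilon^{ab}\nabla_aW_b=2\Sigma$, and then use $\nabla_c\bar\chi_{\dot c}=p_{c\dot c}+\nabla_{c\dot c}\Sigma$. Together with the same steps for the other chirality, this gives
\begin{equation}
\bar\chi_{\dot c}=2\bar\nabla_{\dot c}\Sigma,\qquad \chi_c=-2\nabla_c\Sigma,\qquad p_{c\dot c}=m_{c\dot c}=[\nabla_c,\bar\nabla_{\dot c}]\Sigma. \label{sig}
\end{equation}
The first relation in (\ref{alg}) fixes the expansion
\begin{equation}
\nabla_a=\hat\nabla_a+\bar\theta^{\dot a}(\partial_{a\dot a}+A_{a\dot a})-\bar\theta^{\dot1}\bar\theta^{\dot2}W_a,\qquad \hat\nabla_a=\partial_a+\gamma_a, \label{exp}
\end{equation}
where $\gamma$, $A$ and $W$ depend only on $(y,\theta)$.

The deformed coordinates cannot be given numerical values, but they can be translated, as is done for noncommutative Wilson loops \cite{iikk}. So we take a superloop to be a closed path $\xi=(\xi^\mu,\zeta^a,\bar\zeta^{\dot a})$ starting at zero, and evaluate superfields on it by
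\begin{equation}
y\to\xi^\mu(s),\qquad \theta\to\theta+\zeta(s),\qquad \bar\theta\to\bar\zeta(s).
\end{equation}
This substitution respects the star product. Hence the transport defined by $\dot\Phi=-\Gamma(\dot\xi)\Phi$ and $\Phi(0)=1$ is gauge covariant, where $\Gamma$ is the connection one-form. Its variation around a superloop is
\begin{equation}
\Phi^{-1}\delta\Phi=\int_0^{2\pi}ds\,\Phi^{-1}(s)\,H(\dot\xi,\delta\xi)\,\Phi(s), \label{pol}
\end{equation}
where the curvature $H$ has the components $B$, $W$ and $\bar W$. The integrand is the superloop variable.

We will refer all fields to the base point by transport along straight rays. The chiral gauge transformation $(e^V|_{\bar\theta=0})^{-1}$ sets $\gamma_a=0$. Transport along the rays from $y=0$ then gives a frame with
\begin{equation}
y^\mu A_\mu=0,\qquad \gamma_a|_{y=0}=0. \label{frame}
\end{equation}
This frame is unique up to a constant matrix, and it is preserved by $Q_a$. In it $\Phi=1$ on every ray, so the superloop variables on the rays are components of $H$. Contracting the commutators in (\ref{alg}) with $y$, at $\bar\theta=0$, we obtain
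\begin{equation}
A_\mu=(\mathcal{E}+1)^{-1}(y^\nu B_{\nu\mu}),\qquad \gamma_a=-\epsilon_{ab}\,\mathcal{E}^{-1}(y^{b\dot b}\bar W_{\dot b}). \label{rad}
\end{equation}
From now on, the field strengths and the quantities (\ref{cur}) are taken at $\bar\theta=0$. The two remaining components of the superfield $\bar W$ form $Z=-\frac12\epsilon^{\dot a\dot b}\bar D_{\dot a}\bar W_{\dot b}$, which is at most linear in $\bar\theta$. For a vector superfield, $Z=\Sigma$.

To allow monopoles, we now treat these variables as independent. A configuration is an arbitrary set of superfields
\begin{equation}
X=(f_{ab},W_a;\bar f_{\dot a\dot b},\bar W_{\dot a}),
\end{equation}
of the appropriate parity, together with an arbitrary $Z$ of the above form. Then (\ref{rad}) defines $A$ and $\gamma$, and (\ref{cur}) is evaluated with $\nabla_\mu=\partial_\mu+A_\mu$. The electric and magnetic currents are $j=m+p$ and $k=m-p$. The vector $k$ is dual to the three-form $\nabla\wedge B$, as can be seen from $(\nabla\wedge B)_{1\dot1,1\dot2,2\dot1}=k_{1\dot1}$.

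Let $F$ be the curvature of $A$, and put $S=B-F$. Equation (\ref{rad}) gives $y^\mu S_{\mu\nu}=0$, so $S$ is a distribution of radial Dirac strings. Using $\nabla\wedge F=0$, we find
\begin{equation}
(\mathcal{E}+2)S_{\mu\nu}=y^\rho(\nabla\wedge B)_{\rho\mu\nu}. \label{str}
\end{equation}
The right hand side is the covariant curl of the superloop variable on a ray, which is what detects a monopole in loop space. This use of the radial gauge is familiar from the field strength formulation of Yang-Mills theory \cite{dm}.

The curl in (\ref{str}) does not change if a radial vector $y^\mu\varphi$ is added to $k^\mu$, where $k^{d\dot d}=\epsilon^{dc}\epsilon^{\dot d\dot c}k_{c\dot c}$. We remove this part by the projection
\begin{equation}
\Pi v=v-y\,(\mathcal{E}+4)^{-1}\partial\cdot v,
\end{equation}
whose kernel consists of the radial vectors and whose image consists of the conserved ones. The source current and the monopole current are then
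\begin{equation}
J=\Pi j,\qquad K=\Pi k.
\end{equation}
If $K=0$, then (\ref{str}) gives $S=0$, and $S=0$ in turn gives $k=0$. Thus, $K=0$ if and only if $B$ is the curvature of $A$.

When $K=0$, the double derivative of $f$ in $\nabla\cdot p$ reduces to $[f_{ab},f^{ab}]=0$. If also $J=0$, then $p=y\varphi$, and so
\begin{equation}
(\mathcal{E}+4)\varphi=\nabla\cdot p=-\epsilon^{\dot d\dot c}\{\bar\chi_{\dot d},\bar W_{\dot c}\}-\epsilon^{dc}\{W_c,\chi_d\}. \label{div}
\end{equation}
Thus, the conditions $J=K=\chi=\bar\chi=0$ are equivalent to the full set of equations
\begin{equation}
B=F,\qquad p=m=\chi=\bar\chi=0. \label{eom}
\end{equation}
It may be noted that the radial part of $j$ cannot be prescribed in the presence of monopoles. Already for bosonic fields we have $\nabla^\mu\nabla^\nu B_{\mu\nu}=-\frac12[S^{\mu\nu},B_{\mu\nu}]$, which forces a current to flow along the strings.

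\section{Deformed Superloop Space Duality}

In this section, we will define the duality and prove that it exists. A null ray ends at a point $y^{a\dot a}=u^a\pi^{\dot a}$, where $u$ and $\pi$ are commuting spinors. At such a point we define the null data
\begin{equation}
f^0=u^au^bf_{ab},\qquad W^0=u^aW_a,\qquad \bar f^0=\pi^{\dot a}\pi^{\dot b}\bar f_{\dot a\dot b},\qquad \bar W^0=\pi^{\dot a}\bar W_{\dot a}.
\end{equation}
These are the superloop variables for variations of the ray within the cone. Indeed, for $\dot\xi=u\pi$ and $\delta\xi=(\delta u\,\pi+u\,\delta\pi,\delta\zeta,\delta\bar\zeta)$, equation (\ref{alg}) gives
\begin{equation}
H(\dot\xi,\delta\xi)=\epsilon_{\dot a\dot b}\pi^{\dot a}\big(\delta\pi^{\dot b}f^0+\delta\bar\zeta^{\dot b}W^0\big)+\epsilon_{ab}u^a\big(\delta u^b\bar f^0+\delta\zeta^b\bar W^0\big).
\end{equation}

For complex numbers $\alpha$ and $\beta$, let $\Lambda$ multiply $(f,W)$ by $\alpha$ and $(\bar f,\bar W)$ by $\beta$. We choose the Euclidean orientation so that the Hodge star is $(\alpha,\beta)=(-1,1)$. We call $\tilde X$ a dual of $X$ if
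\begin{align}
(\tilde f^0,\tilde W^0)&=\alpha\,(f^0,W^0), & (\Pi\tilde p,\tilde{\bar\chi})&=\alpha\,(\Pi p,\bar\chi),\nonumber\\
(\tilde{\bar f}{}^0,\tilde{\bar W}{}^0)&=\beta\,(\bar f^0,\bar W^0), & (\Pi\tilde m,\tilde\chi,\tilde Z)&=\beta\,(\Pi m,\chi,Z). \label{dual}
\end{align}
The dual currents are computed with the dual connection $\tilde A$, obtained from $\tilde B$ by (\ref{rad}). So these are nonlinear equations for $\tilde X$. \emph{We will show that they have exactly one solution $\tilde X=\mathcal{T}_{\alpha,\beta}X$ for every configuration, and that it converges near the base point.} The superfield $Z$ plays no part in the proof.

We first need a norm. Choose a Euclidean norm on $R$, scaled so that $|xx'|\le|x||x'|$. Write a homogeneous polynomial as $\psi=T_{\mu_1\dots\mu_n}y^{\mu_1}\cdots y^{\mu_n}$ with $T$ symmetric. Let $\|\psi\|^2$ be the sum of $|T|^2$ over all indices, including any spinor indices of $\psi$. Symmetrisation is an orthogonal projection, and so
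\begin{equation}
\|\psi\psi'\|\le\|\psi\|\|\psi'\|,\qquad \|y^\mu\psi\|\le\|\psi\|,\qquad \|\partial_\mu\psi\|\le n\|\psi\|. \label{norm}
\end{equation}
In particular, $\Pi$ and the map from $B$ to $A$ are bounded uniformly in the degree. We put $\|X\|_r=\sum_n\|X_n\|r^n$, where $X_n$ is the part of degree $n$. A series converges near zero if and only if this is finite for some $r>0$, and it then converges for $|y|\le r$.

Now we can solve the linear problem. Let $\psi_{b_1\dots b_\ell}$ be symmetric and of degree $n\ge1$, with $\ell=1$ for $W$ and $\ell=2$ for $f$. Define
\begin{equation}
(L\psi)_{\dot c\,b_2\dots b_\ell}=\epsilon^{ab}\partial_{a\dot c}\psi_{b\,b_2\dots b_\ell}.
\end{equation}
The tensor $T$ of $\psi$ has $n+\ell$ undotted indices. If $\sigma$ interchanges $b_1$ with the undotted half of one of the $\mu_i$, then
\begin{equation}
\|T-\sigma T\|=\frac{\sqrt2}{n}\|L\psi\|,
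\end{equation}
while interchanging $b_1$ with $b_2$ leaves $T$ unchanged. Any permutation of the undotted indices is a product of at most $n+1$ transpositions. Each of these is a product of at most three transpositions involving $b_1$. As permutations preserve the norm, any permutation moves $T$ by at most $3(n+1)\sqrt2\,\|L\psi\|/n\le9\|L\psi\|$. Let $PT$ be the average of $T$ over these permutations. Then
\begin{equation}
\|\psi\|\le\|PT\|+9\|L\psi\|. \label{est}
\end{equation}
The tensor $T$ is symmetric in the pairs $\mu_i$, so $PT$ is also symmetric in its dotted indices. Hence $PT$ is exactly the coefficient tensor of the null datum $\psi^0(u,\pi)$, and the map $\psi\mapsto(\psi^0,L\psi)$ is injective.

We next count dimensions, for each basis element of $R$. There are $d_n=\binom{n+3}{3}$ monomials of degree $n$, and the possible null data span a space of dimension $(n+\ell+1)(n+1)$. For $\ell=1$, the spinor $L\psi$ lies in a space of dimension $2d_{n-1}$. For $\ell=2$, the vector $L\psi$ is conserved. The divergence is onto, since $\partial\cdot(y\varphi)=(\mathcal{E}+4)\varphi$, so conserved vectors span a space of dimension $4d_{n-1}-d_{n-2}$. The identities
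\begin{align}
2d_n&=(n+2)(n+1)+2d_{n-1},\nonumber\\
3d_n&=(n+3)(n+1)+4d_{n-1}-d_{n-2}
\end{align}
show that the map is bijective. For $n=0$, the field is determined by its null datum alone. The barred fields are treated by exchanging dotted and undotted indices.

Thus, for every spinor or conserved vector $v$ there is a unique field $\mathcal{G}v$ with vanishing null data and $L\mathcal{G}v=v$. The operator $\mathcal{G}$ raises the degree by one, and (\ref{est}) gives $\|\mathcal{G}v\|\le9\|v\|$ in every degree.

We now return to the nonlinear problem. We can write
\begin{equation}
(\Pi p,\bar\chi;\Pi m,\chi)=LX+q(X),
\end{equation}
where $q$ is quadratic. It consists of the commutators with $A$ and the term $\{W,\bar W\}$ in (\ref{cur}), followed by $\Pi$ in the vector entries. By (\ref{norm}), there is a numerical constant $c_0$ such that
\begin{equation}
\|(\mathcal{G}q(X))_n\|\le c_0\Big(\sum_{i+l=n-1}+\sum_{i+l=n-2}\Big)\|X_i\|\|X_l\|. \label{quad}
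\end{equation}
Following the device of Kuranishi \cite{kur}, we define
\begin{equation}
\Psi(X)=X+\mathcal{G}q(X).
\end{equation}
This field has the same null data as $X$, and $L\Psi(X)$ gives the nonlinear currents of $X$. By the solution of the linear problem, (\ref{dual}) is equivalent to $\Psi(\tilde X)=\Lambda\Psi(X)$, or
\begin{equation}
\tilde X=\Lambda X+\mathcal{G}\big(\Lambda q(X)-q(\tilde X)\big). \label{rec}
\end{equation}

For any $Y$, the equation $\tilde X=Y-\mathcal{G}q(\tilde X)$ expresses $\tilde X_n$ through terms of lower degree. So it has exactly one formal solution. By (\ref{quad}), the partial sums $s_n=\sum_{i\le n}\|\tilde X_i\|r^i$ obey
\begin{equation}
s_n\le\|Y\|_r+c_0(r+r^2)s_{n-1}^2,\qquad s_{-1}=0.
\end{equation}
If $4c_0(r+r^2)\|Y\|_r\le1$, induction gives $s_n\le2\|Y\|_r$ for all $n$. This condition holds for small $r$, so $\Psi$ is a bijection on convergent configurations. Taking $Y=\Lambda\Psi(X)$ and $M=\max(1,|\alpha|,|\beta|)$, we obtain
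\begin{equation}
\|\tilde X\|_r\le4M\|X\|_r\qquad\text{whenever}\qquad 8Mc_0(r+r^2)\|X\|_r\le1. \label{ball}
\end{equation}
Thus, every configuration has a unique dual near the base point. Sufficiently weak fields have a dual on any given ball.

As $\mathcal{T}_{\alpha,\beta}=\Psi^{-1}\Lambda\Psi$, we have
\begin{equation}
\mathcal{T}_{\alpha,\beta}\mathcal{T}_{\alpha',\beta'}=\mathcal{T}_{\alpha\alpha',\beta\beta'}.
\end{equation}
So the transformations with $\alpha\beta\ne0$ form a group, and $\mathcal{T}_{-1,1}$ is its own inverse. The map $\Psi$ is built from the product of $R$ and from operations on $y$ and the spinor indices. Hence it commutes with every automorphism of $R$. These include the residual gauge transformations and the translations of $\theta$. Thus, the duality is gauge covariant and commutes with the $\mathcal{N}=1/2$ supersymmetry, even in the presence of sources and monopoles. Finally, if all the fields graded commute then $q=0$, and (\ref{rec}) is the ordinary duality $\tilde X=\Lambda X$.

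\section{Application of Duality}

In this section, we will relate sources to monopoles, construct the dual vector superfield, and examine the limits of the construction. Equation (\ref{dual}) gives
\begin{equation}
\tilde J=\frac{\beta+\alpha}{2}J+\frac{\beta-\alpha}{2}K,\qquad \tilde K=\frac{\beta-\alpha}{2}J+\frac{\beta+\alpha}{2}K. \label{mix}
\end{equation}
For the Hodge star, this becomes
\begin{equation}
\tilde J=K,\qquad \tilde K=J.
\end{equation}
Thus, the source current of the original field equals the monopole current of the dual field, and conversely. These are equalities between superfields in $(y,\theta)$. In particular, $\tilde B$ is the curvature of $\tilde A$ if and only if $J=0$.

A potential $\tilde A$ is not yet a vector superfield, because the superspace constraints must also hold. \emph{Let $X$ come from a vector superfield $V$, and let $\beta=1$ and $\alpha\ne1$. We will show that its dual comes from a vector superfield $\tilde V$ if and only if $\Sigma=0$, and that $\tilde V$ then also solves the field equation.}

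We start by isolating the constraints. For a configuration obeying (\ref{eom}), define
\begin{equation}
\Delta_aX=\big(\hat\nabla_af_{bc},\ \hat\nabla_aW_b-f_{ab};\ \hat\nabla_a\bar f_{\dot b\dot c}-\nabla_{a\dot b}\bar W_{\dot c},\ \hat\nabla_a\bar W_{\dot b}\big).
\end{equation}
A vector superfield with $\Sigma=0$ obeys (\ref{eom}), by (\ref{sig}), and it has $\Delta_aX=0$. The first entry vanishes because $\nabla_a\nabla_bW_c$ is antisymmetric in $a,b$ and symmetric in $b,c$. The others follow directly from (\ref{alg}).

We claim that, given (\ref{eom}), the whole of $\Delta_aX$ vanishes as soon as its null data do. To see this, adjoin new odd constants $\eta^a$ and put $\eta_b=\eta^a\epsilon_{ab}$. We will use three solutions of the linearisation of (\ref{eom}). The first is $\delta_1=\eta^a\partial_a$, which is a solution because $\partial_a$ is a derivation. The second is
\begin{equation}
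\delta_2A_{b\dot b}=\eta_b\bar W_{\dot b},\qquad \delta_2W_b=\eta^af_{ab},\qquad \delta_2\bar W_{\dot b}=0.
\end{equation}
As $\chi=0$, the curvature changes by $\delta_2f=0$ and $\delta_2\bar f_{\dot b\dot c}=\eta^a\nabla_{a\dot b}\bar W_{\dot c}$. Using $\epsilon^{ab}\eta_a=-\eta^b$, we find
\begin{align}
\delta_2\chi_c&=\eta_c\,\epsilon^{\dot a\dot b}\{\bar W_{\dot a},\bar W_{\dot b}\}=0,\qquad \delta_2\bar\chi_{\dot c}=\eta^cp_{c\dot c}=0,\nonumber\\
\delta_2p_{c\dot c}&=-\eta^b[\bar W_{\dot c},f_{bc}]-\eta^b[f_{bc},\bar W_{\dot c}]=0,
\end{align}
and $\delta_2m=\delta_2p$ by the Bianchi identity. The third is the gauge transformation $\delta_3A_\mu=\nabla_\mu(\eta^a\gamma_a)$, $\delta_3X=-[\eta^a\gamma_a,X]$.

The combination $\delta=\delta_1-\delta_2-\delta_3$ gives
\begin{equation}
\delta X=\eta^a\Delta_aX,\qquad \delta A_{b\dot b}=\eta^a\big([\hat\nabla_a,\nabla_{b\dot b}]-\epsilon_{ab}\bar W_{\dot b}\big).
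\end{equation}
The definition of $\gamma_a$ in (\ref{rad}) gives $y^\mu\delta A_\mu=0$, so $\delta A$ is obtained from $\delta B$ by (\ref{rad}). Hence $L\delta X+q'(X)\delta X=0$, where $q'$ is the derivative of $q$. If the null data of $\delta X$ vanish, this means $\delta X=-\mathcal{G}q'(X)\delta X$. The operator on the right raises the lowest degree, so $\delta X=0$. This proves the claim, and it also gives $\delta A=0$.

Now we can see how the duality acts on the null data of $\Delta_aX$. On the cone, $\pi^{\dot a}\partial_{a\dot a}=\partial/\partial u^a$. So $\mathcal{D}_a=\pi^{\dot a}\nabla_{a\dot a}$ acts on functions of $(u,\pi)$. Equation (\ref{rad}) gives
\begin{equation}
\gamma_a=-\epsilon_{ab}u^b\!\int_0^1\!dt\,\bar W^0(tu,\pi),\qquad \pi^{\dot b}A_{b\dot b}=u^a\epsilon_{ab}\!\int_0^1\!dt\,t\,\bar f^0(tu,\pi). \label{cone}
\end{equation}
Thus, on the cone $\hat\nabla_a$ and $\mathcal{D}_a$ depend only on the barred null data. With $h_a=u^bf_{ab}$, the null data of $\Delta_aX$ are
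\begin{equation}
\big(\hat\nabla_af^0,\ \hat\nabla_aW^0-h_a;\ \hat\nabla_a\bar f^0-\mathcal{D}_a\bar W^0,\ \hat\nabla_a\bar W^0\big). \label{nul}
\end{equation}
It remains to express $h_a$ in terms of null data. Contracting $p_{c\dot c}=0$ with $u^c\pi^{\dot c}$ gives $\epsilon^{ab}\mathcal{D}_ah_b=\{W^0,\bar W^0\}$. We also have $u^ah_a=f^0$ and $u^a\mathcal{D}_a=u^a\partial/\partial u^a$. Evaluating $u^a(\mathcal{D}_ah_b-\mathcal{D}_bh_a)$ with these relations, we obtain
\begin{equation}
\Big(u^a\frac{\partial}{\partial u^a}+1\Big)h_b=\mathcal{D}_bf^0+u^a\epsilon_{ab}\{W^0,\bar W^0\}.
\end{equation}
The operator on the left is invertible on power series. So, for fixed barred data, $h_a$ is linear in $(f^0,W^0)$.

Now let $\Sigma=0$ and $\beta=1$. By (\ref{dual}), the currents of $\tilde X$ vanish, and so it also obeys (\ref{eom}). The duality multiplies the first two entries of (\ref{nul}) by $\alpha$, and leaves the last two unchanged. All four vanish for $X$, and hence for $\tilde X$. By the claim, the dual fields satisfy
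\begin{equation}
[\hat\nabla_a,\nabla_{b\dot b}]=\epsilon_{ab}\bar W_{\dot b},\qquad \hat\nabla_aW_b=f_{ab},\qquad \hat\nabla_a\bar W_{\dot b}=0, \label{con}
\end{equation}
where we suppress the tildes until the end of the next equation. The first and last of these show that $\{\hat\nabla_a,\hat\nabla_b\}$ commutes with $\nabla_\mu$. It vanishes at $y=0$ by (\ref{frame}), and so it vanishes everywhere. We now define $\nabla_a$ by (\ref{exp}). Then
\begin{align}
\{\nabla_a,\nabla_b\}={}&\{\hat\nabla_a,\hat\nabla_b\}-\bar\theta^{\dot c}\big([\hat\nabla_a,\nabla_{b\dot c}]+[\hat\nabla_b,\nabla_{a\dot c}]\big)\nonumber\\
&+\bar\theta^{\dot1}\bar\theta^{\dot2}\big(2f_{ab}-\hat\nabla_aW_b-\hat\nabla_bW_a\big)=0,\nonumber\\
\epsilon^{ab}\nabla_aW_b={}&\epsilon^{ab}\hat\nabla_aW_b+\bar\theta^{\dot c}\bar\chi_{\dot c}=0. \label{ful}
\end{align}
So the dual derivatives obey both the constraints and the field equation. By (\ref{exp}) and (\ref{con}) their field strengths are $\tilde X$, with $\tilde Z=0$.

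The dual vector superfield can be written explicitly. Let the connection act by left multiplication, and set
\begin{equation}
e^{-\tilde V}=\tilde\nabla_1\tilde\nabla_2\,(\theta^2\theta^1). \label{V}
\end{equation}
The right hand side equals one at $y=\bar\theta=0$, so it has a logarithm near the base point. It is annihilated by both $\tilde\nabla_a$, by (\ref{ful}). Thus, $\tilde\nabla_a=e^{-\tilde V}D_ae^{\tilde V}$, and $\tilde V$ is a solution of the theory with the same $C^{ab}$.

For the converse, suppose that both $X$ and $\tilde X$ come from vector superfields. Then $\tilde\Sigma=\tilde Z=Z=\Sigma$, and (\ref{sig}) gives $\tilde{\bar\chi}=\bar\chi$. But $\tilde{\bar\chi}=\alpha\bar\chi$, so $\bar\chi=0$. Hence $\Sigma$ is independent of $\bar\theta$, and $p_\mu=-\nabla_\mu\Sigma$. At $y=0$ we have $2\Sigma=\epsilon^{ab}\partial_aW_b$ and $\tilde W=\alpha W$, so $\Sigma$ vanishes there. Furthermore, $K=\tilde K=0$ and (\ref{mix}) give $J=0$, so that $p=y\varphi$.

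If $\Sigma$ were nonzero, its lowest degree would be some $n\ge1$. Then $\chi=-2\hat\nabla\Sigma$ would have degree at least $n$, and (\ref{div}) would make $p$ of degree at least $n+1$. However, $p_\mu=-\nabla_\mu\Sigma$ has a nonzero term of degree $n-1$. Thus, $\Sigma=0$, which completes the proof.

We can now look at some special cases. For $\beta=1$ and $\alpha\ne1$, a solution is fixed by the duality only if $f^0=W^0=0$. The equations $p=\bar\chi=0$ are linear in $(f,W)$ for given $A$ and $\bar W$, so the lowest degree argument gives $f=W=0$. Conversely, such a solution is fixed, by (\ref{dual}). Thus, the fixed points are the deformed instantons $W_a=0$ of \cite{ima,bri}, and $\mathcal{T}_{0,1}$ projects every solution onto one of them.

For a $U(1)$ solution, $f$ and $\bar W$ are independent of $\theta$ in the gauge $\gamma_a=0$. So they graded commute with all fields, in every gauge. For $\beta=1$, the operator $\Lambda$ then changes $A$ only by a central term, and $q(\Lambda X)=\Lambda q(X)$. Thus, $\tilde X=\Lambda X$ at every point and for every $C^{ab}$.

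Ordinary Yang-Mills theory is obtained by dropping $\theta$, $W$, $\bar W$ and $Z$. Only commutators then enter $\Psi$, so any gauge algebra is allowed. By (\ref{eom}), every $\mathcal{T}_{\alpha,\beta}$ maps solutions to solutions. In Minkowski space, complex conjugation exchanges $f$ with $\bar f$ and commutes with $\Psi$. So $\alpha=e^{i\vartheta}$, $\beta=e^{-i\vartheta}$ preserves real fields, and (\ref{mix}) rotates the real currents $J$ and $iK$. At $\vartheta=\pi/2$ we obtain a transformation with the three properties required in \cite{cft}.

Finally, we will show that the restrictions in these results are necessary. The first is the condition $\beta=1$ in the supersymmetric theory. Take $N=2$, $\gamma_a=W_a=0$, and
\begin{equation}
A_{b\dot b}=\theta^a\epsilon_{ab}\lambda_{\dot b},\qquad \lambda_{\dot1}=\nu_1\sigma_1+\nu_2\sigma_2,\qquad \lambda_{\dot2}=0,
\end{equation}
where $\nu_i$ are independent odd constants and $\sigma_i$ are Pauli matrices. This has $f=0$ and $\bar W=\lambda$, and it is a solution by (\ref{con}) and (\ref{ful}). We pass to the frame (\ref{frame}). Every vector superfield obeys $\partial_a\bar W^0+\{\gamma_a,\bar W^0\}=0$. If the dual obeys this too, then (\ref{cone}) gives $\beta(\beta-1)\{\gamma_a,\bar W^0\}=0$. The lowest term of this anticommutator is $-2\epsilon_{ab}u^b(\pi^{\dot1})^2\nu_1\nu_2[\sigma_1,\sigma_2]$, which is nonzero. The example embeds in any larger $N$. Thus, for $N\ge2$, the invertible transformations $\mathcal{T}_{\alpha,\beta}$ which preserve the set of $\mathcal{N}=1/2$ solutions are exactly those with $\beta=1$.

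The other restrictions can be seen from the $SU(2)$ instanton \cite{bpst}. In Cartesian coordinates it is
\begin{equation}
A_\mu=\frac{2\kappa\,I^i_{\mu\nu}y^\nu t_i}{1+\kappa y^2},\qquad B_{\mu\nu}=-\frac{4\kappa\,I^i_{\mu\nu}t_i}{(1+\kappa y^2)^2},
\end{equation}
where $[t_i,t_j]=\epsilon_{ijk}t_k$ and $\kappa>0$. The 't Hooft matrices $I^i$ anticommute and square to $-1$, and we orient them so that $\bar f=0$. With $W_b=\theta^af_{ab}$ and $\bar W=0$, this solves the deformed theory for every $C^{ab}$. Its null data are linear in $\kappa$. So, by uniqueness, the duality acts as $\kappa\to\alpha\kappa$. For $\alpha=-1$, the invariant ${\rm tr}\,\tilde B^2$ diverges on the sphere $y^2=1/\kappa$. Thus, a smooth finite action field need not have a global dual. Also, ${\rm tr}\,\tilde B^2={\rm tr}\,B^2$ always holds at the base point, while here it fails at nearby points with $y^2\ne0$. Thus, the dual depends on the base point.

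Nor can the Hodge relation be extended from the null rays to all points by allowing a local rotation $\omega(y,\theta)$. This follows by the method of \cite{gy}. Suppose that a $U(2)$ connection had the curvature $-\omega B\omega^{-1}$ for the above field. After removing $\omega$ by a gauge transformation, we can write this connection as $A+w^0+w^it_i$, with $w^0$ proportional to the unit matrix. The two Bianchi identities give $w^i\wedge I^j=w^j\wedge I^i$, which is $I^jw^i=I^iw^j$. Hence $w^1=-(I^2I^1I^3)^2w^1=-w^1$, and similarly all $w^i$ vanish. The traceless part of the curvature is then $B$, and not $-B$. Thus, no dual potential obeys the Hodge relation at every point.

\section{Conclusion}

We have constructed a duality for non-abelian gauge theory in deformed superspace, by imposing the Hodge relation on the null rays through the base point of the superloops. It is given by the convergent recursion (\ref{rec}), it commutes with the unbroken supersymmetry, and it interchanges the source and monopole currents exactly. The dual of a vector superfield is a vector superfield precisely when the source vanishes, and it is then given by (\ref{V}). The proofs hold for every $C^{ab}$, so they also cover the $\mathcal{N}=1$ theory.

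The duality is nonlocal and depends on the base point, which is how it avoids the obstructions of \cite{gy,dt,bc,mon}. It is not a symmetry of the scattering matrix, and we have not shown that it equals the formal integral of \cite{cft,ft2}. We have treated analytic distributions of charge, and have imposed no superspace constraints on configurations with monopoles. Point monopoles and the quantisation of their charge will require a version of the construction for singular fields. It would also be interesting to know whether the chiral structure found in (\ref{cone}) persists for deformations of $\mathcal{N}=2$ superspace.

\begin{thebibliography}{99}
\bibitem{ov} H. Ooguri and C. Vafa, Adv. Theor. Math. Phys. 7, 53 (2003).
\bibitem{sei} N. Seiberg, JHEP 0306, 010 (2003).
\bibitem{ima} A. Imaanpur, arXiv:hep-th/0308171.
\bibitem{bri} R. Britto, B. Feng, O. Lunin and S.-J. Rey, arXiv:hep-th/0311275.
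\bibitem{dayi} \"O. F. Dayi, L. T. Kelleyane and K. \"Ulker, arXiv:hep-th/0504167.
\bibitem{gy} C. H. Gu and C. N. Yang, Sci. Sin. 18, 483 (1975).
\bibitem{dt} S. Deser and C. Teitelboim, Phys. Rev. D 13, 1592 (1976).
\bibitem{bc} X. Bekaert and S. Cucu, Nucl. Phys. B 610, 433 (2001).
\bibitem{mon} R. Monteiro, arXiv:2312.02351.
\bibitem{chs} C. A. Cremonini, E. Hundeshagen and I. Sachs, arXiv:2601.05744.
\bibitem{cft} H. M. Chan, J. Faridani and S. T. Tsou, arXiv:hep-th/9512173.
\bibitem{pol} A. M. Polyakov, Nucl. Phys. B 164, 171 (1980).
\bibitem{ft1} M. Faizal and S. T. Tsou, arXiv:1412.7594.
\bibitem{ft2} M. Faizal and S. T. Tsou, \emph{Supersymmetric Duality in Deformed Superloop Space}, arXiv:1506.03372.
\bibitem{pen} R. Penrose, Gen. Rel. Grav. 12, 225 (1980).
\bibitem{tor} C. G. Torre, arXiv:hep-th/9407129.
\bibitem{ggrs} S. J. Gates, M. T. Grisaru, M. Ro\v{c}ek and W. Siegel, \emph{Superspace}, Benjamin/Cummings (1983).
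\bibitem{iikk} N. Ishibashi, S. Iso, H. Kawai and Y. Kitazawa, Nucl. Phys. B 573, 573 (2000).
\bibitem{dm} L. Durand and E. Mendel, Phys. Rev. D 26, 1368 (1982).
\bibitem{kur} M. Kuranishi, in \emph{Proceedings of the Conference on Complex Analysis, Minneapolis 1964}, Springer (1965).
\bibitem{bpst} A. A. Belavin, A. M. Polyakov, A. S. Schwartz and Yu. S. Tyupkin, Phys. Lett. B 59, 85 (1975).
\end{thebibliography}
\end{document}
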